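\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zi}{\mathbb{Z}[\mathrm{i}]}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Lk}{Lk}

\title{Seven dimensions suffice for the canonical Ramsey property of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ge, Shu, and Xu proved that for every rectangle \(T\) there is a dimension \(n_0(T)\) in which every finite coloring of Euclidean space contains a monochromatic or a rainbow congruent copy of \(T\). They raised the problem of optimizing this dimension. For the square, Geh\'er, Sagdeev, and T\'oth obtained the bound \(1001\).

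In this paper, we show that seven dimensions suffice for all rectangles, and that six suffice for the square. We first prove that, in dimension at least six, the problem for arbitrary colorings reduces to the problem for measurable colorings. We then treat measurable colorings by applying the Borsuk--Ulam theorem to rectangles with a common center.
\end{abstract}

\section{Introduction}

Euclidean Ramsey theory goes back to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}. They showed, among other things, that every \(r\)-coloring of \(\E^n\) contains a monochromatic congruent copy of a given rectangle once \(n\) is large enough. T\'oth~\cite{Toth} proved that \(n=5\) works for two colors, but in general the dimension has to grow with \(r\).

Mao, Ozeki, and Wang~\cite{MOW} proposed to accept also \emph{rainbow} copies, whose points have pairwise distinct colors. For finite configurations \(K_1\) and \(K_2\), the notation
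\[
\E^n \overset{r}{\rightarrow} (K_1;K_2)_{\mathrm{GR}}
\]
means that each \(\chi\colon\E^n\to[r]\) admits a monochromatic congruent copy of \(K_1\) or a rainbow congruent copy of \(K_2\). Following Geh\'er, Sagdeev, and T\'oth~\cite{GST}, we say that \(K\) has the \emph{canonical Ramsey property} if a single \(n\) satisfies \(\E^n \overset{r}{\rightarrow} (K;K)_{\mathrm{GR}}\) for all \(r\).

This property was established for squares by Cheng and Xu~\cite{CX}, for hypercubes in~\cite{GST}, and for all rectangles by Ge, Shu, and Xu~\cite{GSX}. Shaw~\cite{Shaw} extended it to all boxes, and Ge, Shu, Xu, and Yu~\cite{GSXY} proved it for simplices. Recently, Sagdeev~\cite{Sag} proved it for every Ramsey set. In all of these statements the dimension may depend on the configuration, and little is known about its true size. Fang, Ge, Shu, Xu, Xu, and Yang~\cite{Fang} showed that \(\E^4\) works for all triangles. For rectangles, the problem of optimizing the dimension was raised in~\cite{GSX}. Even for the square, the best explicit bound that we know in the literature is \(1001\), see~\cite[Section~4]{GST}.

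In this paper, we show that one small dimension works for all aspect ratios and all numbers of colors.

\begin{theorem}\label{thm:main}
For every rectangle \(T\) and every positive integer \(r\),
\[
\E^{7}\overset{r}{\rightarrow}(T;T)_{\mathrm{GR}}.
\]
\end{theorem}

In two cases we can save one more dimension.

\begin{theorem}\label{thm:six}
If \(T\) is a square, then \(\E^{6}\overset{r}{\rightarrow}(T;T)_{\mathrm{GR}}\) for every \(r\). Moreover, every \(3\)-coloring of \(\E^6\) contains a monochromatic congruent copy of every rectangle.
\end{theorem}

No regularity of the coloring is assumed. Our proof does not use the product constructions of earlier papers, and it has two independent parts. The first treats measurable colorings by a topological argument on the diagonals of concentric rectangles, in the spirit of Livesay's theorem~\cite{Liv} and of Tucker's lemma~\cite{Mat}. The second reduces arbitrary colorings to measurable ones. It starts by passing to an invariant random coloring and extracting its continuous part. This idea comes from OpenAI's work on the chromatic number of the plane~\cite{OpenAI}; see~\cite{Dav,KKV} for related work in higher dimensions. For a four-point pattern the remaining part of the coloring cannot simply be discarded. We control it by an analogue of Kneser's sumset inequality~\cite{Kne}, which we prove by Hamidoune's method of atoms~\cite{Ham}.

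\section{The Proof}

Fix a rectangle \(T\) with side lengths \(a\) and \(b\). The following notation is used throughout.

\begin{itemize}
\item A \emph{type} is an ordered pair \((i,j)\) of colors. It is a \emph{loop} if \(i=j\). Two types \emph{conflict} if they are the same loop, or if their four entries are distinct. Thus, however we split the vertices of a rectangle into two ordered pairs, the rectangle is monochromatic or rainbow exactly when the two types conflict.
\item A coloring \emph{avoids} \(T\) if no congruent copy of \(T\) is monochromatic or rainbow. A Borel coloring \emph{almost avoids} \(T\) if \(gT\) is neither monochromatic nor rainbow for almost every rigid motion \(g\).
\item \(S\) is the unit sphere of \(\E^n\), with its uniform probability measure. A set \(X\subseteq S\) is \emph{symmetric} if \(X=-X\).
\item \(\F\) is the field of real algebraic numbers, and \(\Ex\) denotes expectation.
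\end{itemize}

Besides standard measure theory and functional analysis, we need three classical theorems.

\begin{theorem}[Borsuk--Ulam, see~\cite{Mat}]\label{thm:BU}
There is no continuous odd map from the unit sphere of \(\R^{m+1}\) to \(\R^{m}\setminus\{0\}\).
\end{theorem}

\begin{theorem}[Gallai, see~\cite{GRS}]\label{thm:Gallai}
For every finite \(A\subseteq\mathbb{Z}^2\), every finite coloring of \(\mathbb{Z}^2\) has a monochromatic set \(w+mA\) with \(w\in\mathbb{Z}^2\) and \(m\) a positive integer.
\end{theorem}

\begin{theorem}[Mean ergodic theorem, see~\cite{EW}]\label{thm:MET}
In a unitary representation of a countable abelian group, the averages along any F{\o}lner sequence converge strongly to the orthogonal projection onto the invariant vectors.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:six} follow at once from the next two propositions.

\begin{prop}\label{prop:Borel}
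No Borel coloring of \(\E^7\) with finitely many colors almost avoids \(T\). The same holds in \(\E^6\) if \(T\) is a square, or if there are at most three colors.
\end{prop}

\begin{prop}\label{prop:transfer}
Let \(n\ge 6\). If some \(r\)-coloring of \(\E^n\) avoids \(T\), then some Borel \((r+1)\)-coloring of \(\E^n\) almost avoids \(T\). For \(r\le3\), the additional color is not needed.
\end{prop}

\subsection{Borel colorings: proof of Proposition~\ref{prop:Borel}}

Let \(n\in\{6,7\}\), and suppose that a Borel coloring \(\chi\colon\E^n\to[r]\) almost avoids \(T\). Scale so that the diagonals of \(T\) have length \(2\), and let \(\theta\in(0,\pi/2]\) be the angle between them. For \(z\in\E^n\) and \(u\in S\), put
\[
\tp(z,u):=(\chi(z+u),\chi(z-u)),\qquad \Lk(u):=\{x\in S: x\cdot u=\cos\theta\}.
\]
By Fubini's theorem, almost every \((z,u)\) has the following property:
\begin{equation}\label{eq:link}
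\tp(z,x)\text{ does not conflict with }\tp(z,u)\text{ for almost every }x\in\Lk(u).
\end{equation}

Partition \(S\), up to a null set, into finitely many open \emph{patches} of angular diameter at most \(\theta/2\). The \emph{profile} \(\Pi(z)\) is the set of pairs \((P,e)\), where \(P\) is a patch and \(e\) is a type, such that \(\{u\in P:\tp(z,u)=e\}\) has positive measure. Among the profiles attained on a set of centers of positive measure, choose one that is maximal under inclusion, say
\[
\Pi=\{(P_k,e_k):k\in[K]\}.
\]
Let \(\mathcal A\) be the set of \((z,x_0,\dots,x_K)\in\E^n\times S^{K+1}\) such that \(x_k\in P_k\) and \(\tp(z,x_k)=e_k\) for all \(k\in[K]\). This set has positive measure. To each of its elements we associate
\[
\Sigma_0:=\{v\in S:v\cdot x_0=0\},\qquad \Sigma_k:=\{v\in S:|v\cdot x_k|=\cos\theta\}\quad(k\in[K]),
\]
and \(Y:=\Sigma_0\cup\dots\cup\Sigma_K\). After shrinking \(\mathcal A\) to a subset of positive measure, we may assume that \(\mathcal A\) is bounded and that, for every \(k\in[K]\), we have \(\pm x_k\notin Y\) and both points \(z\pm x_k\) are Lebesgue density points of their own color classes.

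The key lemma says, roughly, that along \(Y\) the colors at the two ends of a diagonal can be chosen independently.

\begin{lemma}\label{lem:palette}
For some element of \(\mathcal A\) there are continuous functions \(q_1,\dots,q_r\colon Y\to[0,\infty)\), with \(\max_i q_i(v)=\max_i q_i(-v)>0\) for all \(v\), such that the following hold whenever \(q_i(v)q_j(-v)>0\).
\begin{enumerate}[label=\textup{(\Alph*)}]
\item There is \(k\in[K]\) with \(e_k=(i,j)\) and \(v\cdot x_k>\cos\theta\).
\item If \(k\in[K]\) and \(v\in\Sigma_k\), then \((i,j)\) does not conflict with \(e_k\).
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:palette}]
Let \(\eps\to0\) through the powers of \(1/2\). Fix a smooth radial probability density \(\varphi\) supported in the unit ball of \(\R^{n-1}\). For \(w\in S\), define a random unit vector and an averaging operator by
\[
w^\eps:=\sqrt{1-\eps^2\|h\|^2}\,w+\eps h,\qquad Af(y,w):=\Ex f(y+2w^\eps),
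\]
where \(h\in w^\perp\) has density \(\varphi\).

\medskip\noindent\emph{Step 1: removing high frequencies.}
Fix a ball containing the \(10\)-neighborhood of every center \(z\) occurring in \(\mathcal A\), and let \(f_i\) be the indicator function of the points of color \(i\) in this ball. Fix a real Schwartz function \(\Psi\) whose Fourier transform equals \(1\) on the unit ball. Put \(\lambda:=\eps^{47/24}\) and \(\tilde f_i:=f_i*\lambda^{-n}\Psi(\cdot/\lambda)\). Then \(\tilde f_i\) is \(O(1)\) in absolute value and is \(O(1/\lambda)\)-Lipschitz. We claim that
\begin{equation}\label{eq:Fourier}
\int_S\int_{\E^n}|A(f_i-\tilde f_i)(y,w)|^2\,dy\,dw=O(\eps^{n-3/2}).
\end{equation}
By Plancherel's theorem, it suffices to prove this bound for \(\int_S|\Ex\exp(2\mathrm{i}\,\xi\cdot w^\eps)|^2dw\), uniformly in \(\|\xi\|\ge1/\lambda\). Let \(\xi_\perp\) be the projection of \(\xi\) to \(w^\perp\). The directions \(w\) with \(\|\xi_\perp\|<\eps^{11/12}\|\xi\|\) have measure \(O(\eps^{11(n-1)/12})=O(\eps^{n-3/2})\). For every other \(w\), the phase \(2\xi\cdot w^\eps\) equals, up to an additive constant,
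\[
2\eps\|\xi_\perp\|\Bigl(\frac{\xi_\perp}{\|\xi_\perp\|}\cdot h+O(\eps^{1/12})\Bigr),
\]
where the error bound also holds for each derivative in \(h\). Since \(\eps\|\xi_\perp\|\ge\eps^{-1/24}\), repeated integration by parts shows that the expectation is smaller than any fixed power of \(\eps\). This proves~\eqref{eq:Fourier}.

\medskip\noindent\emph{Step 2: a random diagonal.}
Given \(z\) and \(u,\bar u\in S\) with \(\|u-\bar u\|\le2\eps\), choose \(s\) uniformly from \([0,\eps^2]\) and put
\[
x:=z-u+su+2u^\eps,\qquad w:=\frac{z-\bar u-x}{\|z-\bar u-x\|},\qquad y:=x+2w^\eps,
\]
using fresh randomness at each step. Thus \(\|x-y\|=2\). We have \(x=z+u+2\eps h+O(\eps^2)\) with \(h\perp u\), and \(u\cdot\bar u=1+O(\eps^2)\). Hence \(\|z-\bar u-x\|=2+O(\eps^2)\) and \(w=-\bar u+O(\eps)\). Rotating \(w^\perp\) onto \(\bar u^\perp\), we obtain
\[
y=z-\bar u+2\eps h'+O(\eps^2),
\]
where, conditionally on \(x\), the vector \(h'\in\bar u^\perp\) has density \(\varphi\). Define
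\begin{align*}
p_i(z,u)&:=\Ex\,\tilde f_i(z+u+2\eps h),\\
D(z,u,\bar u)&:=\sum_{i}\Ex\Bigl(|A(f_i-\tilde f_i)(z-u+su,u)|^2+|A(f_i-\tilde f_i)(x,w)|^2\Bigr).
\end{align*}
Moving a point by \(O(\eps^2)\) changes \(\tilde f_i\) by \(O(\eps^{1/24})\). Averaging first over \(y\) and then over \(x\), we get, for the centers \(z\) occurring in \(\mathcal A\),
\begin{equation}\label{eq:indep}
\Pr\bigl(\chi(x)=i,\ \chi(y)=j\bigr)=p_i(z,u)\,p_j(z,-\bar u)+O\bigl(\eps^{1/24}+D(z,u,\bar u)^{1/2}\bigr).
\end{equation}

By Fubini's theorem, there is a tuple \((x_0,\dots,x_K)\) such that \((z,Rx_0,\dots,Rx_K)\in\mathcal A\) for a set of \((z,R)\in\E^n\times SO(n)\) of positive measure. In the corresponding set \(Y\), take a maximal \(\eps\)-separated subset, and let \(N_\eps\) be its union with its negative. Since \(Y\) is a finite union of \((n-2)\)-spheres, there are \(O(\eps^{2-n})\) \emph{close pairs}, that is, pairs \(u,\bar u\in N_\eps\) with \(\|u-\bar u\|\le2\eps\). The construction of \((x,w)\) commutes with rigid motions, so~\eqref{eq:Fourier} gives
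\[
\iint\sum_{\text{close pairs}}D(z,Ru,R\bar u)\,dz\,dR=O(\eps^{1/2}).
\]
These bounds are summable over our values of \(\eps\). Hence the integrand tends to zero for almost every \((z,R)\). Choose such a pair with \((z,Rx_0,\dots,Rx_K)\in\mathcal A\), and replace the points \(x_k\) and the sets \(Y\) and \(N_\eps\) by their images under \(R\). This element of \(\mathcal A\) is fixed from now on, and implied constants may depend on it.

Since \(\sum_ip_i(z,u)=1+o(1)\), we can assign to each \(u\in N_\eps\) a color \(\gamma(u)\) with \(p_{\gamma(u)}(z,u)\ge1/(2r)\). Write \(z':=(x+y)/2\) and \(u':=(x-y)/2\). By~\eqref{eq:indep}, for small \(\eps\) every close pair satisfies
\begin{equation}\label{eq:popular}
\Pr\bigl(\tp(z',u')=(\gamma(u),\gamma(-\bar u))\bigr)\ge\frac1{5r^2}.
\end{equation}

\medskip\noindent\emph{Step 3: comparing \(z'\) with \(z\).}
We show that the following hold with probability \(1-o(1)\), uniformly over the close pairs.
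\begin{enumerate}[(a)]
\item \(\Pi(z')=\Pi\).
\item For each \(k\in[K]\) with \(\operatorname{dist}(u,\Sigma_k)\le\eps\), the function \(\tp(z',\cdot)\) equals \(e_k\) or its reverse on a subset of \(\Lk(u')\) of positive measure.
\end{enumerate}
The point \(x\) has density \(O(\eps^{-n-1})\). Given \(x\), the vector \(u'=-w^\eps\) has density \(O(\eps^{1-n})\) on \(S\). Therefore \((z',u')=(x-u',u')\) has density \(O(\eps^{-2n})\). For a constant \(C\), it takes values in the product of
\[
\{z+t:\|t\|\le C\eps,\ |t\cdot u|\le C\eps^2\}\qquad\text{and}\qquad\{v\in S:\|v-u\|\le C\eps\},
\]
whose measures have order \(\eps^{n+1}\) and \(\eps^{n-1}\). So it suffices to prove (a) and (b) when \(z'\) and \(u'\) are independent and uniform on these two sets.

Let \(k\in[K]\). Consider any random \(x'\in S\) that is independent of \(z'\), lies within \(O(\eps)\) of \(x_k\), and has density \(O(\eps^{1-n})\). As \(u\in Y\) is bounded away from \(\pm x_k\), the number \(x'\cdot u\) falls in any given interval of length \(O(\eps^2)\) with probability \(O(\eps)\). Hence each of \(z'\pm x'\) has density \(O(\eps^{-n})\). These two points lie within \(O(\eps)\) of the density points \(z\pm x_k\), so
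\begin{equation}\label{eq:density}
\Pr\bigl(\tp(z',x')=e_k\bigr)=1-o(1).
\end{equation}

For (a), take \(x'\) uniform in the \(\eps\)-cap about \(x_k\), which lies in \(P_k\). By~\eqref{eq:density}, we have \((P_k,e_k)\in\Pi(z')\) with probability \(1-o(1)\). Almost surely, \(\Pi(z')\) is a profile attained on a set of positive measure. Thus (a) follows from the maximality of \(\Pi\).

For (b), we may assume \(u\cdot x_k=\cos\theta+O(\eps)\), since otherwise we can use \(-x_k\) and the reverse of \(e_k\). Take \(x'\) uniform on the part of \(\Lk(u')\) within distance \(C'\eps\) of \(x_k\). For a large constant \(C'\), this part has measure of order \(\eps^{n-2}\). The pair \((u',x')\) then has density \(O(\eps^{1-n}\eps^{2-n})\) with respect to the invariant measure on pairs at angle \(\theta\). For fixed \(x'\), the possible \(u'\) form a subset of \(\Lk(x')\) of measure \(O(\eps^{n-2})\). So \(x'\) has density \(O(\eps^{1-n})\), and~\eqref{eq:density} gives (b).

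\medskip
Finally, fix a small \(\eps\) and define
\[
q_i(v):=\max\bigl(\{0\}\cup\{\eps-\|u-v\|:u\in N_\eps,\ \gamma(u)=i\}\bigr).
\]
Then \(\max_iq_i(v)=\eps-\operatorname{dist}(v,N_\eps)\) is positive and even. If \(q_i(v)q_j(-v)>0\), then there are \(u,\bar u\in N_\eps\) within \(\eps\) of \(v\) with \((\gamma(u),\gamma(-\bar u))=(i,j)\). The law of the associated \((z',u')\) is absolutely continuous. So almost surely it satisfies~\eqref{eq:link}, and \(u'\) lies in a patch \(P\) with \((P,\tp(z',u'))\in\Pi(z')\). By~\eqref{eq:popular}, some such outcome has type \((i,j)\) and satisfies (a) and (b). By (a), we have \((P,(i,j))=(P_k,e_k)\) for some \(k\), and the angle between \(v\) and \(x_k\) is at most \(\theta/2+O(\eps)<\theta\). This proves (A), while (b) and~\eqref{eq:link} prove (B).
\end{proof}

For \(v\in Y\) and \(t>0\), let \(I_t(v):=\{i:q_i(v)>t\}\). The sets \(I_t(v)\) and \(I_t(-v)\) are either both empty or both nonempty. In the second case we call \((I_t(v),I_t(-v))\) a \emph{cell at \(v\)}. The \emph{rank} of a cell \((I,J)\) is \(2|I|-1\) if \(|I|=|J|\), and \(2\min\{|I|,|J|\}\) otherwise. For \(M\subseteq[K]\), put
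\[
X_M:=\bigcup_{k\in M}\Sigma_k\ \cup\ \{v\in\Sigma_0:|v\cdot x_k|\le\cos\theta\text{ for all }k\in M\}.
\]

\begin{lemma}\label{lem:top}
Let \(X\subseteq Y\) be closed and symmetric, and suppose that all cells at points of \(X\) have rank at most \(m\). Then there is a continuous odd map \(X\to\R^m\setminus\{0\}\). If \(X=X_M\) for some \(M\), then \(m\ge n-1\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
Give each cell \((I,J)\) at \(v\) a sign, as follows.
\begin{itemize}
\item If \(|I|\ne|J|\), take the sign of \(|J|-|I|\).
\item If \(|I|=|J|\) and \(I\neq J\), take \(+1\) if \(\min(I\triangle J)\in I\), and \(-1\) otherwise.
\item If \(I=J\), put \(i:=\min I\). Take the sign of \(v\cdot x_k\), where \(k\) is the least index with \(e_k=(i,i)\) and \(|v\cdot x_k|>\cos\theta\).
\end{itemize}
In the last case \(k\) exists by (A). By (B), no \(\Sigma_l\) with \(e_l=(i,i)\) contains \(v\), so this sign is locally constant. In all cases, the cell \((J,I)\) at \(-v\) has the opposite sign.

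The \emph{weight} of \((I,J)\) at \(v\) is the length of the interval of those \(t>0\) with \((I_t(v),I_t(-v))=(I,J)\). It is continuous in \(v\). Let the \(l\)-th coordinate of \(\Phi(v)\) be the sum of the signed weights of the cells of rank \(l\). Then \(\Phi\colon X\to\R^m\) is continuous and odd. The cells at \(v\) are nested. Two nested cells of the same odd rank are equal, and two nested cells of the same even rank have their smaller set on the same side. So there is no cancellation in any coordinate, and \(\Phi(v)\neq0\).

Now let \(X=X_M\). Every nonempty connected symmetric set \(Z\subseteq S\) meets \(X\). Indeed, \(Z\) contains some \(v\in\Sigma_0\). If \(v\notin X\), then \(|v\cdot x_k|>\cos\theta\) for some \(k\in M\), and \(Z\) meets \(\Sigma_k\) because it contains both \(v\) and \(-v\). Consequently, the antipodal map fixes no component of \(S\setminus X\), and we can give opposite signs to antipodal components. Extend \(\Phi\) to a continuous odd map on \(S\), by Tietze's theorem followed by taking the odd part. Appending the signed distance to \(X\) gives a continuous odd map \(S\to\R^{m+1}\setminus\{0\}\). By Theorem~\ref{thm:BU}, \(m+1\ge n\).
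\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Borel}]
First let \(n=7\), and let \(M\) be the set of \(k\) for which \(e_k\) is not a loop. By Lemma~\ref{lem:top}, some \(v\in X_M\) has a cell \((I,J)\) of rank at least \(6\). Both sets then have at least three elements, and one has at least four. If \(v\in\Sigma_k\) with \(k\in M\), we can pick distinct \(i\in I\) and \(j\in J\) outside the two colors of \(e_k\), contrary to (B). Otherwise \(|v\cdot x_k|\le\cos\theta\) for all \(k\in M\), and any non-loop in \(I\times J\) contradicts (A).

Now let \(n=6\). It suffices to find a color \(c\) lying in \(I\cap J\) for every cell \((I,J)\) of rank at least \(5\). Indeed, for \(M:=\{k:e_k=(c,c)\}\), properties (A) and (B) then show that all cells on \(X_M\) have rank at most \(4\), contrary to Lemma~\ref{lem:top}. If \(r\le3\), any color will do.

Suppose finally that \(T\) is a square, so that each \(\Sigma_k\) is an equator. Regard the non-loops among the \(e_k\) as edges of a graph on \([r]\). Suppose that two of them, \(e_k\) and \(e_l\), are disjoint, and let \((I,J)\) be a cell on \(\Sigma_k\cap\Sigma_l\). By (B), any \(i\in I\) and \(j\in J\) are equal or adjacent in the \(4\)-cycle joining the colors of \(e_k\) to those of \(e_l\). Two distinct colors have at most two colors that are equal or adjacent to both, so the cell has rank at most \(3\). As \(\Sigma_k\cap\Sigma_l\) contains a great \(3\)-sphere, Lemma~\ref{lem:top} contradicts Theorem~\ref{thm:BU}.

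Hence any two edges of the graph meet, and it has at most one triangle. Let \((I,J)\) be a cell with \(|I|,|J|\ge3\), and choose distinct \(i\in I\) and \(j\in J\). By (A), every non-loop in \(I\times J\) is an edge, and so meets \(\{i,j\}\). Thus \(I\setminus\{i,j\}\) and \(J\setminus\{i,j\}\) are the same singleton, and \(I=J\) is the vertex set of the triangle. We may take \(c\) to be any of its vertices, or any color if there is no such cell.
\end{proof}

\subsection{Arbitrary colorings: proof of Proposition~\ref{prop:transfer}}

We will replace the color of each point by a local distribution of colors, and then round. For a probability distribution \(\alpha\) on \([r]\), let \(\widehat\alpha\) be the least color of mass greater than \(1/4\). If there is none, put \(\widehat\alpha:=r+1\). The latter case does not occur when \(r\le3\).

A \emph{rectangle system} with marginals \(\alpha_1,\dots,\alpha_4\) is a family of random colorings
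\[
\chi_1,\quad\chi_2^{\rho},\quad\chi_3^{\rho\sigma},\quad\chi_4^{\sigma}\ \colon\ \F^4\to[r]\qquad(\rho,\sigma\in\F_{\ge0}),
\]
whose joint law is invariant under translations of \(\F^4\) and satisfies the following.
\begin{enumerate}[label=(S\arabic*)]
\item If \(g\perp t\), \(\|g\|^2=\rho\) and \(\|t\|^2=\sigma\), then almost surely the types \((\chi_1(0),\chi_2^\rho(g))\) and \((\chi_4^\sigma(t),\chi_3^{\rho\sigma}(g+t))\) do not conflict.
\item For each \(j\), the law of \(\chi_j\) does not depend on its superscripts. Its values at any two distinct points are independent, each with law \(\alpha_j\).
\end{enumerate}

\begin{lemma}\label{lem:round}
In a rectangle system, the colors \(\widehat\alpha_1,\dots,\widehat\alpha_4\) are neither all equal nor all distinct.
\end{lemma}

We prove this in the next subsection. To construct rectangle systems, we use the following fact.

\begin{lemma}\label{lem:cont}
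Let \(U\) be a unitary representation, not assumed continuous, of a finite-dimensional real vector space. Call a vector \(F\) \emph{continuous} if \(U_hF\to F\) as \(h\to0\), and let \(Q\) be the orthogonal projection onto the continuous vectors. Then for all \(F\) and \(\eps>0\), the vector \(QF\) lies in the closed convex hull \(C_\eps\) of \(\{U_hF:\|h\|<\eps\}\).
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
By weak compactness, \(C:=\bigcap_\eps C_\eps\) is nonempty. Let \(F_0\) be its unique element of least norm. Every weak cluster point of \(U_hF_0\) as \(h\to0\) lies in \(C\) and has norm at most \(\|F_0\|\), so it equals \(F_0\). Thus \(U_hF_0\to F_0\) weakly, and hence in norm. For continuous \(F'\) we have \(\langle U_hF,F'\rangle\to\langle F,F'\rangle\), so \(\langle F_0,F'\rangle=\langle F,F'\rangle\). Therefore \(F_0=QF\).
\end{proof}

By passing to direct sums, one convex combination can be made to work for finitely many vectors and representations at once.

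\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
The \(r\)-colorings that avoid \(T\) form a nonempty compact translation-invariant subset of \([r]^{\E^n}\). By the Markov--Kakutani theorem, it carries an invariant Radon probability measure \(\mu\). Let \(\chi\) have law \(\mu\), and let \(U_x\) be the translation operators on \(L^2(\mu)\). Put \(f_i:=\one[\chi(0)=i]\), so that \(U_xf_i=\one[\chi(x)=i]\). By Lemma~\ref{lem:cont},
\[
p(x):=(U_xQf_1,\dots,U_xQf_r)
\]
is almost surely a probability distribution on \([r]\). The map \(x\mapsto p(x)\) is continuous in \(L^2\), so it has a version that is jointly measurable in \(\chi\) and \(x\).

For a line \(L\) through the origin, let \(Q_L\) be the projection from Lemma~\ref{lem:cont} for the restriction of \(U\) to \(L\). These projections commute with all \(U_x\), and hence with one another. If \(n\) lines span \(\E^n\), then the product of their projections is \(Q\). Thus any finite family of lines in general position satisfies \(\sum_L\|(Q_L-Q)f_i\|^2\le n-1\). By taking a maximal family in general position, we see that for each \(\eps>0\) the lines with \(\|(Q_L-Q)f_i\|>\eps\) are covered by finitely many hyperplanes. Hence almost every line is \emph{generic}, meaning that \(Q_Lf_i=Qf_i\) for all \(i\).

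Take an orthonormal \(6\)-frame. Use its first four vectors to embed \(\F^4\) in \(\E^n\), and scale the last two to vectors \(u,v\) of lengths \(a,b\). For almost every frame, every nonzero vector of \(\F^4\) spans a generic line. Fix such a frame, and put
\[
\alpha=(\alpha_1,\alpha_2,\alpha_3,\alpha_4):=(p(0),p(v),p(u+v),p(u)).
\]
By Lemma~\ref{lem:cont}, there are finitely supported real random variables \(\delta_m\), independent of \(\chi\), such that \(|\delta_m|<1/m\) and
\begin{equation}\label{eq:dilate}
\Ex_{\delta_m}U_{\delta_mh}f_i\to Qf_i\quad\text{in }L^2(\mu),\qquad\text{for all }i\in[r]\text{ and }h\in\F^4\setminus\{0\}.
\end{equation}
Write \(\delta=\delta_m\), \(u_\sigma:=(1-\delta^2\sigma/a^2)^{1/2}u\) and \(v_\rho:=(1-\delta^2\rho/b^2)^{1/2}v\). For fixed \(\rho\) and \(\sigma\), these are defined when \(m\) is large. Put
\begin{align*}
\chi_1(h)&:=\chi(\delta h),&\chi_2^\rho(h)&:=\chi(v_\rho+\delta h),\\
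\chi_4^\sigma(h)&:=\chi(u_\sigma+\delta h),&\chi_3^{\rho\sigma}(h)&:=\chi(u_\sigma+v_\rho+\delta h).
\end{align*}
These colorings satisfy (S1), because \(u_\sigma+\delta t\) and \(v_\rho+\delta g\) are orthogonal and have lengths \(a\) and \(b\).

Pass to a subsequence along which the joint law of \(\alpha\) and these colorings converges. Translating \(\chi\) by a vector that tends to zero changes \(\alpha\) by \(o(1)\) in probability. So in the limit, conditionally on \(\alpha\), the joint law is translation-invariant and the law of \(\chi_j\) does not depend on its superscripts. Moreover, let \(\Phi\) be continuous, let \(h\ne h'\), and let \(y_j\) be the \(j\)-th of the points \(0,v,u+v,u\). By the same observation and~\eqref{eq:dilate},
\[
\Ex\,\Phi(\alpha)\one[\chi_j(h)=i,\ \chi_j(h')=i']\ \longrightarrow\ \Ex\,\Phi(\alpha)\,(U_{y_j}f_i)\,\alpha_j(i')=\Ex\,\Phi(\alpha)\alpha_j(i)\alpha_j(i').
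\]
The equality holds because \(\Phi(\alpha)\alpha_j(i')\) is a continuous vector. Hence, conditionally on almost every value of \(\alpha\), the limit is a rectangle system with marginals \(\alpha\).

By Lemma~\ref{lem:round}, the rectangle \(\{0,v,u+v,u\}\) is almost surely neither monochromatic nor rainbow in the coloring \(x\mapsto\widehat{p(x)}\). By invariance, the same holds for each translate of it. By Fubini's theorem, almost every realization of this Borel coloring almost avoids \(T\).
\end{proof}

\subsection{Rounding: proof of Lemma~\ref{lem:round}}

Fix a rectangle system. In each unitary representation of \(\F^4\) below, we write \(V_h\) for the operators, and \(P_W\) for the projection onto the vectors fixed by an \(\F\)-subspace \(W\). By Theorem~\ref{thm:MET}, \(P_WP_{W'}=P_{W+W'}\). So if any two of the subspaces \(W_1,W_2,\ldots\subseteq W\) span \(W\), then the projections \(P_{W_m}-P_W\) are mutually orthogonal, and
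\begin{equation}\label{eq:Bessel}
\sum_m\|P_{W_m}F-P_WF\|^2\le\|F\|^2 .
\end{equation}
Let \(\nu_W\) be the conditional law of the system given the \(W\)-invariant events. The measure \(\mu_W^l:=\Ex\,\nu_W^{\otimes l}\) is invariant under the diagonal action of \(\F^4\). By Theorem~\ref{thm:MET} and (S2), its restriction to \(l\) copies of a single coloring \(\chi_j\) does not depend on the superscripts, which we omit when possible.

Fix \(k\ge1\). For \(s=(s_0,\dots,s_k)\in(\F^4)^{k+1}\) and \(c\in[r]^{k+2}\), let \(F_{j,c,s}\) be the indicator of the event \((\chi_j(0),\chi_j(s_0),\dots,\chi_j(s_k))=c\). For a line \(L\), take the \(s_m\) independent and uniform in a F{\o}lner set of \(L\). Along a F{\o}lner sequence, Theorem~\ref{thm:MET} gives
\begin{equation}\label{eq:energy}
\mathcal E(L,W):=\lim\Ex_s\sum_{j=2}^3\sum_c\|P_WF_{j,c,s}\|^2=\sum_{j=2}^3\int(P_L\Delta_j)^{k+2}\,d\mu_W^2,
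\end{equation}
where \(\Delta_j\) indicates that the two copies of \(\chi_j(0)\) agree. The last expression defines \(\mathcal E(L,W)\) for a subspace \(L\) of any dimension. By Jensen's inequality, it does not increase when \(L\) grows.

\begin{claim}\label{cl:planes}
For every \(\eps>0\) there are orthogonal planes \(G,W\subseteq\F^4\) such that all but finitely many lines \(L\subseteq G\) satisfy \(\mathcal E(L,W)-\mathcal E(L,L^\perp)<\eps\).
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:planes}]
Let \(\mathcal E_0\) be the infimum of \(\mathcal E(L,L^\perp)\) over all lines, and choose a line \(L_0\) with \(\mathcal E(L_0,L_0^\perp)<\mathcal E_0+\eps\). Any two planes in \(L_0^\perp\) span \(L_0^\perp\). By~\eqref{eq:Bessel} and the first expression in~\eqref{eq:energy}, the nonnegative differences \(\mathcal E(L_0,W)-\mathcal E(L_0,L_0^\perp)\) over these planes sum to at most \(2\). So some such plane \(W\) has \(\mathcal E(L_0,W)<\mathcal E_0+\eps\). The plane \(G:=W^\perp\) contains \(L_0\), whence \(\mathcal E(G,W)<\mathcal E_0+\eps\). Now apply~\eqref{eq:Bessel} to \(\Delta_j\) and the lines \(L\subseteq G\). All but finitely many of them satisfy \(\mathcal E(L,W)<\mathcal E_0+\eps\le\mathcal E(L,L^\perp)+\eps\).
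\end{proof}

Next we pass to a limit in which these approximations become exact. Let \(\Lambda\) be the free \(\Zi\)-module with basis \(d_0,d_1,\dots\), and let \(\star_1,\star_2,\dots\) be new symbols. Let \(Z\) be the countable power of \([r]\) with coordinates
\[
\psi_1,\quad\psi_4,\quad\psi_2(w),\quad\psi_3(w)\qquad(w\in\Lambda\cup\{\star_1,\star_2,\dots\}).
\]

\begin{claim}\label{cl:limit}
There is a random probability measure \(\nu\) on \(Z\) with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item Almost surely, every coordinate with subscript \(j\) has law \(\alpha_j\) under \(\nu\).
\item For \(j\in\{2,3\}\), \(J\subseteq[r]\) and \(l\ge1\), the number \(\Ex\bigl[\nu(\psi_j(w)\in J,\ \psi_j(w')\in J)^l\bigr]\) is the same for all \(w\ne w'\). For \(l=1\) it equals \(\alpha_j(J)^2\).
\item Let \(j\in\{2,3\}\) and \(w,h,h'\in\Zi\), with \(h\neq0\) and \(h\perp h'\). Almost surely, the law under \(\nu\) of the sequence
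\[
\psi_j(wd_0),\ \psi_j(wd_0+hd_0),\ \psi_j(wd_0+hd_1),\ \psi_j(wd_0+hd_2),\ \dots
\]
does not change when \(w\) is replaced by \(w+h'\).
\item Almost surely, for every \(m\), no type taken with positive \(\nu\)-probability by \((\psi_1,\psi_2(\star_m))\) conflicts with a type taken with positive \(\nu\)-probability by \((\psi_4,\psi_3(\star_m))\).
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:limit}]
We construct random measures \(\nu_k\). Apply Claim~\ref{cl:planes} with \(\eps=r^{-k-2}k^{-2}\), and identify each of \(G\) and \(W\) isometrically with \(\F(\mathrm i)\). Choose distinct Gaussian integers \(\gamma_1,\dots,\gamma_k\) of the same modulus, greater than \(k\). Let \(\zeta\in G\setminus\{0\}\), and let \(s_0,\dots,s_k\) be uniform in a F{\o}lner set of \(\F\), independent of each other and of the system. Both \(\zeta\) and the F{\o}lner set are chosen below. Define a map \(\iota\) with values in \(G\) by
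\[
\iota\Bigl(\sum_m w_md_m\Bigr):=\zeta\sum_{m\le k}w_ms_m,\qquad \iota(\star_m):=\iota(\gamma_md_0)\quad(m\le k),
\]
and \(\iota(\star_m):=0\) for \(m>k\). Let \(\rho\) be the common squared length of \(\iota(\star_1),\dots,\iota(\star_k)\). Given the \(s_m\), and a number \(\sigma\) depending on them, let \(\nu_k\) be the law under \(\nu_W\) of
\[
\psi_1=\chi_1(0),\quad\psi_4=\chi_4^\sigma(0),\quad\psi_2(w)=\chi_2^\rho(\iota(w)),\quad\psi_3(w)=\chi_3^{\rho\sigma}(\iota(w)).
\]
By (S2) and Theorem~\ref{thm:MET}, \(\nu_k\) satisfies (L1).

For (L2), fix a finite subset \(\Lambda_k\) of the span of \(d_0,\dots,d_k\) that contains all \(\gamma_md_0\), in such a way that these sets increase to \(\Lambda\). Let \(w\neq w'\) lie in \(\Lambda_k\), let \(l\le k\), and put \(F:=\one[\chi_j(0)\in J]^{\otimes l}\in L^2(\mu_W^l)\). The number in (L2) is \(\Ex_s\langle V_{\iota(w-w')}F,F\rangle\). Along a F{\o}lner sequence it tends to \(\|P_HF\|^2\), where \(H\) is the \(\F\)-span of the vectors \(\zeta(w_m-w'_m)\). This span is either \(G\) or a line in \(G\). By~\eqref{eq:Bessel}, if \(\zeta\) avoids finitely many lines, then all these limits are within \(1/k\) of \(\|P_GF\|^2\). The last number does not depend on \(w,w'\), and for \(l=1\) it equals \(\alpha_j(J)^2\) by (S2).

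For (L3), we also require that the line \(L=\F\zeta h\) satisfies Claim~\ref{cl:planes} for every \(h\in\Zi\) with \(0<|h|\le k\). This excludes finitely many more lines. The vectors \(\iota(hd_m)\), \(0\le m\le k\), are independent and uniform in a F{\o}lner set of \(L\); let \(F_c\) be the corresponding indicators in~\eqref{eq:energy}. Since \(g:=\iota(h'd_0)\) lies in \(L^\perp\),
\[
\|V_gP_WF_c-P_WF_c\|\le2\|P_WF_c-P_{L^\perp}F_c\|=2\bigl(\|P_WF_c\|^2-\|P_{L^\perp}F_c\|^2\bigr)^{1/2}.
\]
Sum over \(c\), average over the \(s_m\), and use the Cauchy--Schwarz inequality. For a large F{\o}lner set, the two laws in (L3), restricted to the first \(k+2\) terms, have expected \(\ell^1\)-distance at most \(2/k\). We fix \(\zeta\) as above, and then a F{\o}lner set for which this holds and the errors in (L2) are at most \(2/k\). None of these estimates depends on \(\sigma\).

For (L4), fix the \(s_m\). Consider the at most \(kr^2\) functions \(F=\one[(\chi_1(0),\chi_2^\rho(g))=e]\), where \(e\) is a type and \(g=\iota(\star_m)\) with \(m\le k\). Take \(N>k^3r^2\) distinct unit vectors \(\tau_1,\dots,\tau_N\in W\cong\F(\mathrm i)\). Multiplication by \(\tau_l-\tau_{l'}\ne0\) is an automorphism of \(W\). So by Theorem~\ref{thm:MET}, the mean of
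\[
\Bigl\|\frac1N\sum_{l=1}^NV_{-\eta\tau_l}F-P_WF\Bigr\|^2
\]
over \(\eta\) in F{\o}lner sets of \(W\) tends to \(\|F-P_WF\|^2/N\le1/N\). Hence a single \(\eta\) makes all these norms smaller than \(1/k\). Put \(\sigma:=\|\eta\|^2\). If \(e'\) conflicts with \(e\) and \(F'=\one[(\chi_4^\sigma(0),\chi_3^{\rho\sigma}(g))=e']\), then (S1) gives \(\langle V_{-\eta\tau_l}F,F'\rangle=0\) for all \(l\). Therefore
\[
\Ex\bigl[P_WF\cdot P_WF'\bigr]=\langle P_WF,F'\rangle<1/k.
\]

Let \(\nu\) be a subsequential limit of the \(\nu_k\) in distribution. All the estimates above concern expectations of continuous functions of \(\nu_k\), so \(\nu\) satisfies (L1)--(L4).
\end{proof}

We can now prove the analogue of Kneser's inequality.

\begin{claim}\label{cl:Kneser}
Let \(j\in\{2,3\}\) and \(J\subseteq[r]\), with \(\beta:=\alpha_j(J)>0\). Almost surely, the following holds for every Borel set \(B\subseteq Z\) with \(\nu(B)>0\). The numbers \(\nu(B\cap\{\psi_j(\star_m)\in J\})\) have Ces\`aro limit \(\beta\nu(B)\), and they are positive for a set of \(m\) of lower density at least \(\min\{1,\beta+\nu(B)\}\).
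\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:Kneser}]
Write \(\phi_w:=\one[\psi_j(w)\in J]\). The \emph{test sequences} are \((\star_m)_m\), \((wd_0+hd_m)_m\) and \(((w+mh)d_0)_m\), where \(w,h\in\Zi\) and \(h\ne0\). There are countably many of them.

\medskip\noindent\emph{Step 1: a common limit distribution.}
View \(\phi_w^{\otimes l}\) as a random variable, by sampling \(\nu\) and then \(l\) independent points from \(\nu\). By (L1) and (L2), these variables have equal norms and equal pairwise inner products. So their averages over the first \(N\) terms of any test sequence converge to one and the same limit \(K_l\), with mean square error at most \(1/N\). Also \(K_1=\beta\), since \(K_1\) has mean \(\beta\) and second moment \(\beta^2\). By the Borel--Cantelli lemma along the squares, and by boundedness, for almost every \(\nu\) all these averages converge to \(K_l\) in \(L^2(\nu^{\otimes l})\). Fix such a \(\nu\) satisfying (L1) and (L3).

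The set \(\mathcal D:=\{\phi\in L^2(\nu):0\le\phi\le1,\ \int\phi\,d\nu=\beta\}\) is compact and metrizable in the weak topology. By the Stone--Weierstrass theorem, the constants and the products of continuous linear functionals span a dense subspace of \(C(\mathcal D)\). Hence, along every test sequence, the empirical distributions of the \(\phi_w\) converge to one and the same probability measure \(\pi\) on \(\mathcal D\). Its barycenter is the constant function \(\beta\), which gives the assertion about Ces\`aro limits.

Let \(\mathcal Y\) be the \(\sigma\)-algebra generated by the functions in the support of \(\pi\). Below, sets are taken modulo null sets. A \emph{gap} is a pair \((B,C)\) of sets \(B\in\mathcal Y\) and \(C\subseteq\mathcal D\), both of positive measure, such that \(\langle\phi,\one_B\rangle=0\) for \(\pi\)-almost all \(\phi\in C\). It suffices to prove that every gap satisfies
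\begin{equation}\label{eq:gap}
\nu(B)+\pi(C)\le1-\beta.
\end{equation}
Indeed, let \(B\) be as in the claim, and let \(C:=\{\phi:\langle\phi,\one_B\rangle=0\}\). If \(\pi(C)>0\), then \(C\) forms a gap with the set \(\{\Ex_\nu[\one_B\mid\mathcal Y]>0\}\supseteq B\). So the open set \(\mathcal D\setminus C\) has measure at least \(\min\{1,\beta+\nu(B)\}\), and weak convergence gives the claim.

\medskip\noindent\emph{Step 2: atoms.}
Suppose that the supremum \(s\) of \(\nu(B)+\pi(C)\) over all gaps exceeds \(1-\beta\). Every gap has \(\nu(B)\le1-\beta\), by the definition of \(\mathcal D\). It also has \(\pi(C)\le1-\beta\), because \(\beta\nu(B)=\int\langle\phi,\one_B\rangle\,d\pi\le(1-\pi(C))\nu(B)\).

Along a maximizing sequence of gaps, pass to weak limits \(f\) and \(g\) of \(\one_B\) and \(\one_C\). The functions \(\phi\mapsto\langle\phi,\one_B\rangle\) converge pointwise and boundedly, so \(\int g(\phi)\langle\phi,f\rangle\,d\pi=0\). Thus \((\{f>0\},\{g>0\})\) is an \emph{extremal} gap, that is, one attaining \(s\). In an extremal gap, each set has measure at least \(s-1+\beta>0\) and determines the other.

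Let \((B,C)\) and \((B',C')\) be extremal, with \(\nu(B),\nu(B')\le s/2\) and \(\nu(B\cap B')>0\). Then \((B\cap B',C\cup C')\) is a gap. Since \(\pi(C),\pi(C')\ge s/2\), this forces \(\pi(C\cap C')>0\), so \((B\cup B',C\cap C')\) is a gap too. The four measures in these two gaps sum to \(2s\), and hence both are extremal. Thus the sets \(B\) of measure at most \(s/2\) that occur in extremal gaps are closed under non-null intersections. They are also closed under decreasing limits, since their partners then increase. If such sets exist, there are therefore minimal ones. These are pairwise disjoint, and so finite in number. Let \(\mathcal B\) be the family of them.

If no such set exists, then every extremal gap has \(\pi(C)\le s/2\). The same argument gives finitely many minimal sets \(C\), and we let \(\mathcal B\) be the family of their partners. In both cases, \(\mathcal B\) is a nonempty finite family, and it is permuted by every automorphism of the measure algebra \((\mathcal Y,\nu)\) that preserves \(\pi\).

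\medskip\noindent\emph{Step 3: a coloring of the lattice.}
Color each \(w\in\Zi\) by
\[
\ell(w):=\{B\in\mathcal B:\langle\phi_{wd_0},\one_B\rangle>\beta\nu(B)/2\}.
\]
For \(B\in\mathcal B\), the function \(\phi\mapsto\langle\phi,\one_B\rangle\) has \(\pi\)-mean \(\beta\nu(B)\) and vanishes with positive probability. By Step 1, \(\ell\) is therefore not constant on any infinite arithmetic progression.

Let \(w,h,h'\) be as in (L3). The two sequences in (L3) have the same law, so there is an isomorphism \(\Theta\) between the measure algebras that they generate, taking the first sequence to the second. Each contains the coordinates along a test sequence. Hence both algebras contain \(\mathcal Y\), and \(\Theta\) preserves \(\pi\) and \(\mathcal Y\). It follows that \(\Theta\) permutes \(\mathcal B\), and that
\[
\ell(w+h')=\Theta\,\ell(w),\qquad\ell(w+h+h')=\Theta\,\ell(w+h).
\]
In particular, if three vertices of a rectangle in \(\Zi\) have the same color, then so does the fourth.

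By Theorem~\ref{thm:Gallai}, after translating and rescaling, \(\{0,1\}\times\{-1,0,1\}\) is monochromatic. Suppose that \(\{m-1,m\}\times\{-1,0,1\}\) has this color. The point \((m+1,0)\) forms a square with \((m,1)\), \((m-1,0)\) and \((m,-1)\), so it has the same color. The two points \((m+1,\pm1)\) then complete unit squares and have this color too. By induction, \(\ell\) is constant on an infinite arithmetic progression. This contradiction proves~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Fix a typical \(\nu\). Let \(M_m\) and \(M_m'\) be the laws under \(\nu\) of \((\psi_1,\psi_2(\star_m))\) and \((\psi_4,\psi_3(\star_m))\). Their marginals are \(\alpha_1,\alpha_2\) and \(\alpha_4,\alpha_3\), respectively. By Claim~\ref{cl:Kneser}, whenever \(\alpha_1(I),\alpha_2(J)>0\),
\begin{equation}\label{eq:Kneser}
\{m:M_m(I\times J)>0\}\ \text{ has lower density at least }\ \min\{1,\alpha_1(I)+\alpha_2(J)\},
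\end{equation}
and similarly for \(M'_m\).

Suppose that sets \(I_1,\dots,I_4\subseteq[r]\) satisfy \(\alpha_j(I_j)>0\) for all \(j\) and \(\sum_j\alpha_j(I_j)>1\). By~\eqref{eq:Kneser}, some \(m\) has both \(M_m(I_1\times I_2)>0\) and \(M'_m(I_4\times I_3)>0\). By (L4), the sets \(I_j\) are then neither the same singleton nor pairwise disjoint. In particular, the \(\widehat\alpha_j\) are not all equal to one color of \([r]\).

Nor are they all distinct. Otherwise, take \(I_j=\{\widehat\alpha_j\}\) when \(\widehat\alpha_j\le r\). For the index with \(\widehat\alpha_j=r+1\), if there is one, take the complement of the other three colors, which has mass at least \(1/4\). These sets are pairwise disjoint and their masses sum to more than \(1\).

It remains to exclude the case where all \(\widehat\alpha_j\) equal \(r+1\), that is, \(\alpha_j(i)\le1/4\) for all \(i\) and \(j\). Regard the support of \(M_m\) as a bipartite graph between the supports of \(\alpha_1\) and \(\alpha_2\). If it has a proper component with parts \(I\) and \(J\), then \(0<\alpha_1(I)=\alpha_2(J)<1\) and \(M_m(I\times([r]\setminus J))=0\). By~\eqref{eq:Kneser}, this happens only for a set of \(m\) of density zero. Also, the total mass of the loops under \(M_m\) has Ces\`aro limit \(\sum_i\alpha_1(i)\alpha_2(i)\le1/4\). Both statements hold for \(M'_m\) as well. So we can fix \(m\) such that both bipartite graphs are connected and the two loop masses sum to less than \(1\).

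Let \(\Gamma\) and \(\Gamma'\) be the graphs on the colors formed by the non-loops in the supports of \(M_m\) and \(M'_m\). Each is connected and has at least four vertices. By (L4), every edge of \(\Gamma\) meets every edge of \(\Gamma'\). If one of them is a star, then its center lies on every edge of both. The non-loops then have mass at most \(1/2\) under each of \(M_m\) and \(M'_m\), contrary to the choice of \(m\).

Hence \(\Gamma\) contains a path with three edges, say \(12,23,34\). The only edges meeting all three are \(13,23,24\), and since \(\Gamma'\) is connected on at least four vertices, it consists of exactly these. In turn, \(\Gamma\) has no further edges. So every \(\alpha_j\) is uniform on \(\{1,2,3,4\}\), and color \(1\) is a leaf of both graphs. If \(M_m(1,1)=0\), then \(M_m(1,2)=1/4\), and this single edge is a component of the bipartite graph, which is impossible. Thus \(M_m(1,1)>0\), and likewise \(M'_m(1,1)>0\). This contradicts (L4).
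\end{proof}

This finishes the proof of Proposition~\ref{prop:transfer}, and hence of Theorems~\ref{thm:main} and~\ref{thm:six}.

\section{Concluding remarks}

Let \(n^*\) be the least dimension such that \(\E^{n^*}\overset{r}{\rightarrow}(T;T)_{\mathrm{GR}}\) for all rectangles \(T\) and all \(r\). The plane does not suffice~\cite[Theorem~1.3]{MOW}, so Theorem~\ref{thm:main} gives
\[
3\le n^*\le7.
\]
We have not determined \(n^*\). Proposition~\ref{prop:transfer} already holds in \(\E^6\), so the bound \(n^*\le6\) is purely a question about Borel colorings. Our argument spends one dimension on passing to the set \(X_M\), and five on the ranks of the cells that survive there. We could reduce this count only for squares and for three colors.

Like the theorem of~\cite{GSX}, our results concern colorings with an arbitrary finite number of colors, and finiteness is used in choosing a maximal profile. It would be interesting to know whether seven dimensions also suffice when infinitely many colors are allowed.

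\end{document}
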